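\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Olsen's Lifting Problem]{Olsen's Lifting Problem and Projective $C^{*}$-Algebras from Lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olsen asked whether, given a Hilbert space operator $T$ and a polynomial $p,$ the essential norm of $p(T)$ equals $\|p(T+K)\|$ for some compact $K,$ and whether one $K$ can serve for all polynomials. We answer the second question in the negative. The obstruction is a Fredholm index. We answer the first in the affirmative unless $\|p(T)\|_{e}$ is the modulus of a critical value of $p,$ and without exception when $p$ is quadratic. The positive result rests on a lifting theorem valid in all $C^{*}$-algebras: off the critical levels, the relation $\|p(x)\|\leq c$ lifts exactly when certain idempotents lift. This gives a family of semiprojective $C^{*}$-algebras that are projective exactly when the lemniscate $\{|p|\leq c\}$ is connected.
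\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An equation that cannot be lifted from a quotient $C^{*}$-algebra can often be relaxed to an inequality that can. Loring \cite{Loring-P} did this with the relations for $q\mathbb{C}.$ He obtained a projective $C^{*}$-algebra $\mathcal{P}$ and, from it, a picture of the exponential map in $K$-theory. We ask what happens when a polynomial equation $p(x)=0$ is relaxed to
\begin{equation}
\|p(x)\|\leq c.\label{eq:relation}
\end{equation}
The example to keep in mind is $p(z)=z^{2}-z.$ For $c<\frac14$ a solution carries an idempotent, so the exponential map obstructs lifting. We will see that the idempotent is the only obstruction, and that for $c>\frac14$ there is none.

Idempotents do lift from the Calkin algebra, so there one might expect every relation (\ref{eq:relation}) to lift. Write $\|\cdot\|_{e}$ for the essential norm and $\sigma_{e}$ for the essential spectrum. Two questions going back to Olsen \cite{Olsen-norms} ask the following of a bounded operator $T.$
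\begin{enumerate}
\item[(Q1)] Given a polynomial $p,$ is there a compact $K$ with
\[
\|p(T+K)\|=\|p(T)\|_{e}\,?
\]
\item[(Q2)] Is there a compact $K$ for which this holds for all $p$ at once?
\end{enumerate}

Olsen \cite{Olsen-polynomially-compact} proved (Q1) when $p(T)$ is compact. Chui, Legg, Smith and Ward \cite{CLSW} found a single $K$ for all polynomials of degree one, and Akemann and Pedersen \cite{Akemann-Pedersen} treated monomials. The closest earlier work is that of Loring and Shulman \cite{Loring-Shulman-Olsen}, who proved (Q1) whenever $\|p(T)\|_{e}$ is strictly larger than the essential spectral radius of $p(T).$ Their method is a similarity, which cannot move the spectrum, and it leaves aside the case where the two numbers agree. That case includes every $T$ for which $p(T)$ is essentially normal. Most of the known liftable norm relations, such as those of \cite{Loring-Shulman-semialgebraic}, are homogeneous and can be improved by rescaling. This is not so for (\ref{eq:relation}).

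We show that the answer to (Q2) is no. If $S$ is the unilateral shift, then
\[
T=\left[\begin{array}{cc}
\re S & 6+3\operatorname{Im}S\\
0 & 3+\re S
\end{array}\right]
\]
is a counterexample, and remains one if a small relative error is allowed (Theorem~\ref{thm:counterexample}).

We show that the answer to (Q1) is yes unless there is a point $\zeta$ with
\begin{equation}
\zeta\in\sigma_{e}(T),\qquad p'(\zeta)=0,\qquad|p(\zeta)|=\|p(T)\|_{e}>0\label{eq:exception}
\end{equation}
(Theorem~\ref{thm:olsen}). For a polynomial of degree $d$ this leaves out at most $d-1$ values of $\|p(T)\|_{e}.$ For $d=2$ we handle the last value as well (Theorem~\ref{thm:quadratic}). We do not settle (Q1) when $d\geq3$ and (\ref{eq:exception}) holds.

Behind Theorem~\ref{thm:olsen} is a result about arbitrary $C^{*}$-algebras. If $c$ is not the modulus of a critical value of $p,$ a solution of (\ref{eq:relation}) lifts if and only if its Riesz idempotents, for the components of $\{|p|\leq c\},$ lift as a family (Theorem~\ref{thm:lifting}). With a large enough bound on $\|x\|$ added, the relation defines a semiprojective $C^{*}$-algebra, which is projective exactly when $\{|p|\leq c\}$ is connected (Corollary~\ref{cor:projective}).

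The main step is to show that a state at which $p(x)$ attains its norm cannot be stationary under all perturbations of $x.$ Such a state would give a measure on the circle carried by the critical values of $p.$ The passage from this fact to a lifting follows the usual route from a constraint qualification to an error bound in optimization, by way of Ekeland's principle \cite{Ekeland}.

Apart from ideals, all $C^{*}$-algebras and $*$-homomorphisms are unital, and projectivity and semiprojectivity are meant in this category. Throughout, $I$ is an ideal in $A$ and $\pi:A\rightarrow A/I$ is the quotient map. We write $\sigma(x)$ for the spectrum and $r(x)$ for the spectral radius. For $p(z)=\sum a_{n}z^{n},$ the derivative of $x\mapsto p(x)$ is
\[
Dp(x)[y]=\sum_{n}a_{n}\sum_{i+j=n-1}x^{i}yx^{j}.
\]

\begin{lem}\label{lem:basic}
Let $p$ be a nonconstant polynomial and let $c>0.$
\begin{enumerate}
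\item The set $\{|p|\leq c\}$ is compact and has finitely many components. The set $\{|p|\geq c\}\cup\{\infty\}$ is connected.
\item If $y$ commutes with $x,$ then $Dp(x)[y]=p'(x)y.$
\item For every $k,$ we have $Dp(x)[kx-xk]=kp(x)-p(x)k.$
\end{enumerate}
\end{lem}
\begin{proof}
Each component of $\{|p|\leq c\}$ contains a zero of $p.$ By the maximum principle $\{|p|>c\}$ has no bounded component, and its closure is $\{|p|\geq c\}$ because $p$ is open. The two identities are clear for monomials.
\end{proof}

\section{Lifts with Control on the Spectrum}\label{sec:spectrum}

In Sections~\ref{sec:spectrum} and \ref{sec:states} we fix a nonconstant polynomial $p$ and scale it so that $c=1.$ We put
\[
L=\{z:|p(z)|\leq1\},
\]
and we fix $M>\max\{|z|:z\in L\}.$ The relations to be lifted are $F(x)\leq1,$ where
\[
F(x)=\max\left(\|p(x)\|,\ \|x\|/M\right).
\]
They imply $\sigma(x)\subseteq L.$ In this section we find lifts that satisfy them up to a small error.

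The first lemma is a form of the spectral radius formula of Loring and Shulman \cite{Loring-Shulman-Olsen}. We include its short proof.

\begin{lem}\label{lem:similarity}
Suppose $X_{1},\ldots,X_{m}$ are commuting elements of $A$ with $r(X_{i})<1$ and $\|\pi(X_{i})\|\leq1.$ Then there is a positive invertible $s$ in $1+I$ with $\|sX_{i}s^{-1}\|\leq1$ for all $i.$
\end{lem}
\begin{proof}
Let $d=\sum_{i}(X_{i}^{*}X_{i}-1)_{+},$ a positive element of $I.$ In multi-index notation, put
\[
G=1+\sum_{\alpha\in\mathbb{N}_{0}^{m}}(X^{\alpha})^{*}dX^{\alpha}.
\]
The series converges in norm because each $r(X_{i})<1.$ We have
\[
G-X_{i}^{*}GX_{i}=1-X_{i}^{*}X_{i}+\sum_{\alpha_{i}=0}(X^{\alpha})^{*}dX^{\alpha}\geq1-X_{i}^{*}X_{i}+d\geq0,
\]
so $s=G^{1/2}$ works.
\end{proof}

By a \emph{decomposition of the unit} we mean idempotents $e_{1},\ldots,e_{n}$ with sum $1$ and with $e_{i}e_{j}=0$ for $i\neq j.$ The positive element $g=(\sum e_{j}^{*}e_{j})^{1/2}$ is then invertible, and the $ge_{j}g^{-1}$ are projections. Positive invertible elements lift to positive invertible elements, and orthogonal projections with sum $1$ lift from the Calkin algebra to projections of the same sort. So every decomposition of the unit in the Calkin algebra lifts to a decomposition of the unit.

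\begin{lem}\label{lem:spectrum}
Suppose $\Omega_{1},\ldots,\Omega_{n}$ are disjoint, bounded, simply connected domains whose union $\Omega$ contains the spectrum of $x\in A/I.$ If the corresponding Riesz idempotents of $x$ lift to a decomposition of the unit in $A,$ then $x$ has a lift with spectrum in $\Omega.$
\end{lem}
\begin{proof}
After a similarity in $A$ we may assume the lifted idempotents are projections. Their images commute with $x,$ so we may work in one corner at a time and assume $n=1.$ If $A/I=0,$ any scalar in $\Omega$ will do.

Otherwise let $\varphi$ map $\Omega$ conformally onto the unit disk, and choose $\theta$ with $r(\varphi(x))<\theta<1.$ Apply Lemma~\ref{lem:similarity} to $\varphi(x)/\theta,$ in the algebra $A/I$ and with the whole algebra as the ideal. We get a positive invertible $h$ with $\|h\varphi(x)h^{-1}\|\leq\theta.$ Lift $h$ to an invertible $H,$ and lift $h\varphi(x)h^{-1}$ to $V$ with $\|V\|\leq\theta.$ Then $\varphi^{-1}(H^{-1}VH)$ is a lift of $x$ with spectrum in $\Omega.$
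\end{proof}

\begin{lem}\label{lem:approximate}
Suppose $x\in A/I$ and $F(x)\leq1.$ Let $W$ be a finite subset of $\{|p|=1\}$ that misses $\sigma(x).$ Assume one of the following.
\begin{enumerate}
\item $W$ is empty, and the Riesz idempotents of $x$ for the components of $L$ lift to a decomposition of the unit.
\item $A=\mathcal{B}(H)$ and $I$ is the ideal of compact operators.
\end{enumerate}
Then there is a number $N>0$ such that for every $\delta>0$ there is a lift $X$ of $x$ with
\[
\|p(X)\|\leq1+\delta,\qquad\|X\|\leq M,\qquad\|(X-\zeta)^{-1}\|\leq N\quad(\zeta\in W).
\]
\end{lem}
\begin{proof}
Choose $\epsilon>0$ so that the closed disks $D_{\zeta}$ of radius $\epsilon$ about the points $\zeta\in W$ miss $\sigma(x).$ Choose $N>1/\epsilon$ with $N\geq\|(x-\zeta)^{-1}\|$ for these $\zeta.$ We may assume $\delta$ is so small that $\{|p|\leq1+\delta\}$ lies in $\{|z|<M\}$ and that each $D_{\zeta}$ meets $\{|p|\geq1+\delta\}.$ Let
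\[
\Omega=\{|p|<1+\delta\}\setminus\bigcup_{\zeta\in W}D_{\zeta}.
\]
By Lemma~\ref{lem:basic} the complement of $\Omega$ in the sphere is connected, so the components of $\Omega$ are simply connected. Finitely many of them cover $\sigma(x).$ The corresponding Riesz idempotents lift to a decomposition of the unit. In the first case this is because, taking the components that meet $L,$ they are sums of the given idempotents. In the second case it is automatic.

Lemma~\ref{lem:spectrum} gives a lift $X_{0}$ with spectrum in $\Omega.$ Apply Lemma~\ref{lem:similarity} to the commuting elements
\[
\frac{p(X_{0})}{1+\delta},\qquad\frac{X_{0}}{M},\qquad\frac{(X_{0}-\zeta)^{-1}}{N}\quad(\zeta\in W),
\]
and let $X=sX_{0}s^{-1}.$
\end{proof}

\section{States That Attain the Norm}\label{sec:states}

We now remove the error $\delta.$ Let
\[
Z=\{\zeta:p'(\zeta)=0,\ |p(\zeta)|=1\}.
\]
Call $x$ \emph{$N$-regular} if $x-\zeta$ is invertible and $\|(x-\zeta)^{-1}\|\leq N$ for all $\zeta\in Z.$ When $Z$ is empty this is no condition.

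For $x\in A$ put
\[
h(x)=p(x)^{*}p(x)\oplus M^{-2}x^{*}x\ \in\ A\oplus A,
\]
so that $\|h(x)\|=F(x)^{2}.$ A state $\tau$ on $A\oplus A$ is a pair $(\omega,\nu)$ of positive functionals on $A$ with $\omega(1)+\nu(1)=1.$ To it we attach the linear functional
\[
\ell_{x,\tau}(y)=\omega\big(p(x)^{*}Dp(x)[y]\big)+M^{-2}\nu(x^{*}y).
\]
For real $s\rightarrow0$ we have, uniformly in $\tau,$
\begin{equation}
\tau(h(x+sy))=\tau(h(x))+2s\re\ell_{x,\tau}(y)+O(s^{2}).\label{eq:expansion}
\end{equation}
We say $\tau$ \emph{supports} $x$ if $\tau(h(x))=F(x)^{2}.$

\begin{lem}\label{lem:not-stationary}
Suppose $F(x)=1$ and $\sigma(x)$ misses $Z.$ If $\tau$ supports $x,$ then $\ell_{x,\tau}\neq0.$
\end{lem}
\begin{proof}
Write $b=p(x),$ $w=x/M$ and $\ell=\ell_{x,\tau},$ and assume $\ell=0.$ The elements $1-b^{*}b$ and $1-w^{*}w$ are positive, and they are annihilated by $\omega$ and $\nu$ respectively. By the Cauchy--Schwarz inequality, $\omega(b^{*}bk)=\omega(k)$ and $\nu(w^{*}wk)=\nu(k)$ for all $k\in A.$ Lemma~\ref{lem:basic} now gives
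\begin{equation}
0=\ell(kx-xk)=\omega(b^{*}kb-k)+\nu(w^{*}kw-k).\label{eq:invariance}
\end{equation}

Since $\sigma(x)\subseteq L$ we have $r(w)<1,$ so we may take $k=\sum_{n\geq0}w^{*n}w^{n}.$ Then $w^{*}kw-k=-1$ and, because $b$ commutes with $w,$
\[
b^{*}kb-k=\sum_{n\geq0}w^{*n}(b^{*}b-1)w^{n}\leq0.
\]
So (\ref{eq:invariance}) forces $\nu=0.$ Thus $\omega$ is a state, and
\begin{equation}
\omega(b^{*}kb)=\omega(k)\qquad(k\in A).\label{eq:invariant-state}
\end{equation}

Pass to the GNS representation of $\omega,$ with cyclic vector $\xi.$ By (\ref{eq:invariant-state}) the inner product $\langle b^{m}\xi,b^{n}\xi\rangle$ depends only on $m-n.$ By Herglotz's theorem there is a probability measure $\mu$ on the unit circle with
\[
\langle b^{m}\xi,b^{n}\xi\rangle=\int\lambda^{m-n}\,d\mu(\lambda)\qquad(m,n\geq0).
\]
Let
\[
q(\lambda)=\prod_{\zeta}(\lambda-p(\zeta)),
\]
where $\zeta$ runs, with multiplicity, over the zeros of $p'$ that are not in $Z.$ Then $q$ has no zero on the unit circle. The rational function $g=(q\circ p)/p'$ has poles only in $Z,$ so $g(x)$ is defined and $p'(x)g(x)=q(b).$

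For $j\geq0$ the element $g(x)b^{j}$ commutes with $x,$ so
\begin{equation}
0=\ell(g(x)b^{j})=\langle q(b)b^{j}\xi,b\xi\rangle=\int\lambda^{j-1}q(\lambda)\,d\mu(\lambda).\label{eq:positive-moments}
\end{equation}

For the remaining moments we use $y=g(x)b^{*j}$ with $j\geq1.$ This need not commute with $x.$ However, (\ref{eq:invariant-state}) gives, for every $n\geq j,$
\begin{align}
0=\ell(y) & =\big\langle Dp(x)[y]\,b^{n}\xi,\ b^{n+1}\xi\big\rangle\nonumber \\
 & =\sum_{m}a_{m}\sum_{i+l=m-1}\big\langle x^{i}g(x)\,b^{*j}b^{n}\,x^{l}\xi,\ b^{n+1}\xi\big\rangle.\label{eq:push}
\end{align}
Since $b$ is a contraction, for every vector $\eta$ the sequence $\|b^{n}\eta\|$ converges, and so
\[
\|b^{*j}b^{n}\eta-b^{n-j}\eta\|^{2}=\|(1-b^{*j}b^{j})b^{n-j}\eta\|^{2}\leq\|b^{n-j}\eta\|^{2}-\|b^{n}\eta\|^{2}\rightarrow0.
\]
Hence replacing $b^{*j}b^{n}$ by $b^{n-j}$ changes (\ref{eq:push}) by an amount that tends to zero. After this replacement all the factors commute, and the sum is
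\[
\langle p'(x)g(x)b^{n-j}\xi,b^{n+1}\xi\rangle=\int\lambda^{-j-1}q(\lambda)\,d\mu(\lambda).
\]
This does not depend on $n,$ so it is zero.

Together with (\ref{eq:positive-moments}), this shows that every Fourier coefficient of the measure $q\,d\mu$ vanishes. That is impossible, as $\mu\neq0$ and $q$ has no zero on the circle.
\end{proof}

\begin{lem}\label{lem:uniform}
For every $N$ there is a $\kappa$ in $(0,1]$ with the following property. If $x$ is an $N$-regular element of a $C^{*}$-algebra, $1\leq F(x)\leq1+\kappa,$ and $\tau$ supports $x,$ then $\|\ell_{x,\tau}\|\geq\kappa.$
\end{lem}
\begin{proof}
Otherwise there are $N$-regular $x_{n}\in A_{n}$ and supporting states $\tau_{n}$ with $F(x_{n})\rightarrow1$ and $\|\ell_{x_{n},\tau_{n}}\|\rightarrow0.$ Let $x$ be the class of $(x_{n})$ in an ultraproduct of the $A_{n},$ and let $\tau$ be the limit of the $\tau_{n}$ along the ultrafilter. Then $x$ is $N$-regular, $F(x)=1,$ $\tau$ supports $x,$ and $\ell_{x,\tau}=0.$ This contradicts Lemma~\ref{lem:not-stationary}.
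\end{proof}

\begin{lem}\label{lem:error-bound}
For every $N>0$ there are $\delta_{0}>0$ and $C,$ independent of $A$ and $I,$ with the following property. If $X\in A$ is $N$-regular and
\[
F(\pi(X))\leq1,\qquad F(X)\leq1+\delta,\qquad0<\delta\leq\delta_{0},
\]
then there is a $Y$ in $X+I$ with $F(Y)\leq1$ and $\|Y-X\|\leq C\delta.$
\end{lem}
\begin{proof}
Take $\kappa$ from Lemma~\ref{lem:uniform} for $2N.$ Let $\gamma=\kappa/4,$ $C=1/\gamma$ and $\delta_{0}=\min(\kappa,\gamma/(2N)).$

Apply Ekeland's principle \cite{Ekeland} to the continuous, nonnegative function $f=(F-1)_{+}$ on the complete metric space $X+I.$ It gives $Y\in X+I$ with
\[
f(Y)+\gamma\|Y-X\|\leq f(X)
\]
and
\begin{equation}
f(Y+y)\geq f(Y)-\gamma\|y\|\qquad(y\in I).\label{eq:ekeland}
\end{equation}
Thus $F(Y)\leq1+\kappa$ and $\|Y-X\|\leq C\delta\leq1/(2N),$ so $Y$ is $2N$-regular. We assume $F(Y)>1$ and derive a contradiction.

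Let $\mathcal{S}$ be the set of states that support $Y.$ It is nonempty, convex and weak$^{*}$ compact. Fix $y$ in the unit ball of $I.$ For small $s>0,$ let $\tau_{s}$ support $Y+sy.$ By (\ref{eq:ekeland}) and (\ref{eq:expansion}),
\[
(F(Y)-\gamma s)^{2}\leq\tau_{s}(h(Y+sy))\leq F(Y)^{2}+2s\re\ell_{Y,\tau_{s}}(y)+O(s^{2}).
\]
A cluster point $\tau$ of the $\tau_{s}$ as $s\rightarrow0$ lies in $\mathcal{S}$ and satisfies
\[
\re\ell_{Y,\tau}(y)\geq-\gamma F(Y)\geq-\kappa/2.
\]
The left side is affine in each of $\tau$ and $y,$ and it is weak$^{*}$ continuous in $\tau.$ By the minimax theorem \cite{Sion}, a single $\tau=(\omega,\nu)$ in $\mathcal{S}$ satisfies this inequality for all $y$ in the unit ball of $I.$ So the restriction of $\ell_{Y,\tau}$ to $I$ has norm at most $\kappa/2.$

Since $F(\pi(Y))\leq1,$ the positive contraction
\[
e=\frac{(h(Y)-1)_{+}}{F(Y)^{2}-1}
\]
lies in $I\oplus I,$ and $\tau(e)=1.$ It follows that $I$ acts nondegenerately in the GNS representations of $\omega$ and $\nu.$ If $(u_{\alpha})$ is an approximate unit for $I,$ then $\ell_{Y,\tau}(u_{\alpha}y)\rightarrow\ell_{Y,\tau}(y)$ for all $y\in A,$ because $\ell_{Y,\tau}$ is a finite sum of vector functionals in these representations. Hence $\|\ell_{Y,\tau}\|\leq\kappa/2,$ contrary to Lemma~\ref{lem:uniform}.
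\end{proof}

\section{Idempotents Are the Only Obstruction}\label{sec:lifting}

\begin{thm}\label{thm:lifting}
Let $p$ be a nonconstant polynomial, and suppose $c>0$ is not the modulus of a critical value of $p.$ Let $L=\{|p|\leq c\}$ and $M>\max\{|z|:z\in L\}.$ For $x\in A/I$ with $\|p(x)\|\leq c$ and $\|x\|\leq M,$ the following are equivalent.
\begin{enumerate}
\item There is a lift $X$ of $x$ with $\|p(X)\|\leq c$ and $\|X\|\leq M.$
\item There is a lift $X$ of $x$ with $\|p(X)\|\leq c.$
\item The Riesz idempotents of $x$ for the components of $L$ lift to a decomposition of the unit in $A.$
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (1) implies (2). A lift as in (2) has spectrum in $L,$ and its Riesz idempotents give (3). Assume (3) and scale $p$ so that $c=1.$ The set $Z$ is empty. Lemma~\ref{lem:approximate} gives lifts with $F(X)\leq1+\delta$ for every $\delta>0,$ and Lemma~\ref{lem:error-bound} corrects one of them.
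\end{proof}

When $L$ has two components, condition (3) asks for a lift of one idempotent $e.$ This can happen only if the exponential map sends $[e]$ to zero in $K_{1}(I).$

\begin{cor}\label{cor:projective}
With $p,$ $c$ and $M$ as in Theorem~\ref{thm:lifting}, the universal $C^{*}$-algebra
\[
\mathcal{L}=C^{*}\left\langle x\ \left|\ \|p(x)\|\leq c,\ \|x\|\leq M\right.\right\rangle
\]
is semiprojective. It is projective if and only if $L$ is connected.
\end{cor}
\begin{proof}
Again let $c=1.$ Suppose $I$ is the closure of an increasing union of ideals $I_{n},$ and $x\in A/I$ satisfies the relations. Let $X$ be any lift. Then $F(X+I_{n})\rightarrow F(x)\leq1.$ For large $n,$ Lemma~\ref{lem:error-bound} applies in $A/I_{n}$ and gives a lift that satisfies the relations. So $\mathcal{L}$ is semiprojective.

If $L$ is connected, condition (3) of Theorem~\ref{thm:lifting} always holds. If $z_{0}$ and $z_{1}$ lie in different components of $L,$ the solution $(z_{0},z_{1})$ in $\mathbb{C}\oplus\mathbb{C}$ does not lift to a solution in $C[0,1].$
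\end{proof}

In the Calkin algebra we need to avoid only those critical points that lie in the spectrum.

\begin{thm}\label{thm:olsen}
Let $T\in\mathcal{B}(H)$ and let $p$ be a polynomial. Unless there is a $\zeta$ satisfying (\ref{eq:exception}), there is a compact operator $K$ with
\[
\|p(T+K)\|=\|p(T)\|_{e}.
\]
\end{thm}
\begin{proof}
We may assume $p$ is nonconstant. If $\|p(T)\|_{e}=0,$ then Olsen's theorem \cite{Olsen-polynomially-compact} gives a compact $K$ with $p(T+K)=0.$ Otherwise scale $p$ so that $\|p(T)\|_{e}=1,$ and choose $M$ as in Section~\ref{sec:spectrum} with $M\geq\|T\|_{e}.$ By hypothesis $Z$ misses $\sigma_{e}(T).$

Lemma~\ref{lem:approximate}, with $W=Z,$ gives a number $N$ and, for every $\delta>0,$ an $N$-regular compact perturbation $X$ of $T$ with $F(X)\leq1+\delta.$ Lemma~\ref{lem:error-bound} then gives a compact perturbation $Y$ with $\|p(Y)\|\leq1.$ The reverse inequality holds for every compact perturbation.
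\end{proof}

\section{Quadratic Polynomials}\label{sec:quadratic}

At a critical level a first-order perturbation is not enough. For a quadratic there is a second-order one that works. The model is $p(z)=1-z^{2},$ with $c=1.$ Put
\[
Q(x)=1-p(x)^{*}p(x)=2\re(x^{2})-(x^{2})^{*}x^{2}.
\]

\begin{lem}\label{lem:second-order}
Let $M\geq1$ and $\delta\geq0.$ Suppose $x$ is an operator with $\|x\|\leq M$ and $Q(x)\geq-\delta.$ Let $a=\re x,$ and let $j$ be a self-adjoint unitary with $ja=aj=|a|.$ For $0\leq\mu\leq1/(32M),$ the operator
\[
x_{\mu}=(1-24M\mu)^{1/2}x+\mu j
\]
satisfies $Q(x_{\mu})\geq\mu^{2}-2\delta.$
\end{lem}
\begin{proof}
Assume $\mu>0,$ and let $\lambda=(1-24M\mu)^{1/2},$ so that $\frac12\leq\lambda<1.$ Write $x=a+ib.$ Then
\[
x_{\mu}^{2}=\lambda^{2}x^{2}+\lambda\mu v+\mu^{2},\qquad v=jx+xj=2|a|+i(jb+bj).
\]
From $Q(x)\geq-\delta$ we get $2(a^{2}-b^{2})\geq-\delta,$ so $\|b\eta\|\leq\|a\eta\|+\sqrt{\delta}$ for all unit vectors $\eta.$

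Fix a unit vector $\xi$ and let $\alpha=\langle|a|\xi,\xi\rangle.$ Then $\|a\xi\|^{2}\leq M\alpha$ and $\|v\xi\|\leq4\|a\xi\|+2\sqrt{\delta}.$ By convexity of the squared norm,
\begin{align*}
\|x_{\mu}^{2}\xi\|^{2} & \leq\lambda^{2}\|x^{2}\xi\|^{2}+\frac{\mu^{2}}{1-\lambda^{2}}\|(\lambda v+\mu)\xi\|^{2}\\
 & \leq\lambda^{2}\|x^{2}\xi\|^{2}+\frac{\mu}{8M}\left(16M\alpha+4\delta+\mu^{2}\right)\\
 & \leq\lambda^{2}\|x^{2}\xi\|^{2}+2\mu\alpha+\delta+\mu^{2}.
\end{align*}
On the other hand,
\[
2\re\langle x_{\mu}^{2}\xi,\xi\rangle=2\lambda^{2}\re\langle x^{2}\xi,\xi\rangle+4\lambda\mu\alpha+2\mu^{2}.
\]
Subtracting, we find
\[
\langle Q(x_{\mu})\xi,\xi\rangle\geq\lambda^{2}\langle Q(x)\xi,\xi\rangle+\mu^{2}-\delta\geq\mu^{2}-2\delta.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:quadratic}
If $p$ has degree at most two, then for every $T\in\mathcal{B}(H)$ there is a compact $K$ with $\|p(T+K)\|=\|p(T)\|_{e}.$
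\end{thm}
\begin{proof}
By Theorem~\ref{thm:olsen} we may assume that $p$ is quadratic and that $\|p(T)\|_{e}$ is nonzero and is the modulus of its critical value. After scaling $p$ and making an affine change of variable, we have $p(z)=1-z^{2}$ and $\|p(T)\|_{e}=1.$

Let $M\geq1,$ and suppose $X$ is a compact perturbation of $T$ with $\|X\|\leq M$ and $Q(X)\geq-\delta,$ where $0<\mu=\sqrt{2\delta}\leq1/(32M).$ We claim there is a compact perturbation $X'$ of $X$ with
\begin{equation}
Q(X')\geq-\delta/4,\qquad\|X'-X\|\leq25M^{2}\sqrt{2\delta}.\label{eq:step}
\end{equation}

Let $J$ be the sign of $\re X,$ taken to be $1$ on the kernel. The negative part $Q(X)_{-}$ is compact. Using a quasicentral approximate unit \cite{Arveson}, choose compact positive contractions $u_{n}$ that asymptotically commute with $X$ and $J$ and satisfy $\|(1-u_{n})Q(X)_{-}\|\rightarrow0.$ Let
\[
X_{n}=(1-24M\mu u_{n})^{1/2}X+\mu u_{n}J.
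\]
Each $X_{n}-X$ is compact and has norm at most $25M^{2}\mu.$

In $\ell^{\infty}(\mathcal{B}(H))/c_{0}(\mathcal{B}(H)),$ the class $u$ of $(u_{n})$ is central in $C^{*}(u,X,J).$ Consider an irreducible representation of this algebra. It sends $u$ to a scalar $s\in[0,1]$ and $X$ to an operator $x,$ and it sends the class of $(X_{n})$ to $x_{s\mu}.$ If $s<1,$ then $Q(x)\geq0,$ and Lemma~\ref{lem:second-order} with $\delta=0$ gives $Q(x_{s\mu})\geq0.$ If $s=1,$ the same lemma gives $Q(x_{\mu})\geq\mu^{2}-2\delta=0.$ Therefore $\|Q(X_{n})_{-}\|\rightarrow0,$ and (\ref{eq:step}) holds for $X'=X_{n}$ with $n$ large.

Lemma~\ref{lem:approximate}, with $W$ empty, gives a constant $M$ such that for every $\delta>0$ some compact perturbation $X$ of $T$ has $\|X\|\leq M-1$ and $Q(X)\geq-\delta.$ Take $\delta$ so small that $50M^{2}\sqrt{2\delta}\leq1,$ and iterate (\ref{eq:step}). The bounds on the steps halve each time and have sum at most $1.$ So the iterates stay in the ball of radius $M$ and converge to a compact perturbation $Y$ of $T$ with $Q(Y)\geq0.$
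\end{proof}

\section{An Index Obstruction for All Polynomials at Once}\label{sec:index}

Infinitely many norm inequalities in a single operator can force two self-adjoint operators to commute. The Fredholm index, as in the theory of essentially normal operators \cite{BDF}, then prevents a lifting.

Let $S$ be the unilateral shift on $\ell^{2},$ and let
\[
T=\left[\begin{array}{cc}
\re S & 6+3\operatorname{Im}S\\
0 & 3+\re S
\end{array}\right].
\]

\begin{thm}\label{thm:counterexample}
There is an $\epsilon>0$ such that for every compact $K$ there is a polynomial $p$ with
\[
\|p(T+K)\|>(1+\epsilon)\|p(T)\|_{e}.
\]
In particular, no compact perturbation of $T$ attains the essential norms of all the operators $p(T).$
\end{thm}
\begin{proof}
Write $\pi(S)=a+ib,$ with $a$ and $b$ commuting self-adjoint contractions in the Calkin algebra. Let $y=2+b$ and $t=\pi(T).$ Then
\[
t=v\left[\begin{array}{cc}
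a & 0\\
0 & a+3
\end{array}\right]v^{-1},\qquad v=\left[\begin{array}{cc}
1 & y\\
0 & 1
\end{array}\right].
\]
So $t$ has a bounded functional calculus on $C(\Sigma),$ where $\Sigma=[-1,1]\cup[2,4],$ given by
\[
\varphi(t)=v\diag\big(\varphi(a),\varphi(a+3)\big)v^{-1}.
\]
We use two functions on $\Sigma.$ Let $f(s)=s$ on $[-1,1]$ and $f(s)=s-3$ on $[2,4].$ Let $\chi$ be the indicator function of $[-1,1].$ Since $v$ commutes with $\diag(a,a),$
\[
f(t)=\left[\begin{array}{cc}
a & 0\\
0 & a
\end{array}\right],\qquad\chi(t)=\left[\begin{array}{cc}
1 & -y\\
0 & 0
\end{array}\right].
\]
Let $g(s)=|s-1|^{1/2}-2.$ We have $\chi(t)\chi(t)^{*}=\diag(1+y^{2},0)$ and $y\geq1,$ so
\begin{equation}
f(t)+ig\big(\chi(t)\chi(t)^{*}\big)=\diag(a+ib,\ a-i).\label{eq:index}
\end{equation}
The right side is invertible and has index $-1.$

Now suppose that $X=T+K$ satisfies
\[
\|p(X)\|\leq(1+\epsilon)\|p(t)\|
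\]
for all polynomials $p.$ By the Weierstrass theorem, $p\mapsto p(X)$ extends to a bounded unital homomorphism $\Phi$ on $C(\Sigma)$ with
\[
\pi(\Phi(\varphi))=\varphi(t),\qquad\|\Phi(\varphi)\|\leq(1+\epsilon)\|\varphi(t)\|.
\]
Because $f(t)$ is self-adjoint, the operators $U_{s}=\Phi(e^{isf})=e^{is\Phi(f)},$ for $s\in\mathbb{R},$ form a group bounded by $1+\epsilon.$ Following Sz.-Nagy \cite{Nagy}, let $G$ be the average of $U_{s}^{*}U_{s}$ with respect to an invariant mean on $\mathbb{R}.$ Then
\[
(1+\epsilon)^{-2}\leq G\leq(1+\epsilon)^{2},\qquad U_{s}^{*}GU_{s}=G.
\]
So the group $G^{1/2}U_{s}G^{-1/2}$ is unitary, and
\[
B=G^{1/2}\Phi(f)G^{-1/2}
\]
is self-adjoint. It commutes with $E=G^{1/2}\Phi(\chi)G^{-1/2},$ and therefore also with $E^{*}.$ Hence
\[
R=B+ig(EE^{*})
\]
is a normal operator.

As $\epsilon\rightarrow0,$ the elements $\pi(B)$ and $\pi(E)$ approach $f(t)$ and $\chi(t)$ at a rate that does not depend on $K.$ So there is an $\epsilon>0,$ independent of $K,$ for which $\pi(R)$ is close enough to (\ref{eq:index}) that $R$ is Fredholm of index $-1.$ A normal Fredholm operator has index zero, so for this $\epsilon$ no such $K$ exists.
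\end{proof}

\begin{thebibliography}{99}

\bibitem{Akemann-Pedersen}
C.~A. Akemann and G.~K. Pedersen, \emph{Ideal perturbations of elements in $C^{*}$-algebras}, Math. Scand. \textbf{41} (1977), 117--139.

\bibitem{Arveson}
W.~Arveson, \emph{Notes on extensions of $C^{*}$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BDF}
L.~G. Brown, R.~G. Douglas and P.~A. Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^{*}$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 58--128.

\bibitem{CLSW}
C.~K. Chui, D.~A. Legg, P.~W. Smith and J.~D. Ward, \emph{On a question of Olsen concerning compact perturbations of operators}, Michigan Math. J. \textbf{24} (1977), 119--127.

\bibitem{Ekeland}
I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Loring-P}
T.~A. Loring, \emph{A projective $C^{*}$-algebra related to $K$-theory}, J. Funct. Anal. \textbf{254} (2008), 3079--3092.

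\bibitem{Loring-Shulman-Olsen}
T.~A. Loring and T.~Shulman, \emph{A generalized spectral radius formula and Olsen's question}, J. Funct. Anal. \textbf{262} (2012), 719--731.

\bibitem{Loring-Shulman-semialgebraic}
T.~A. Loring and T.~Shulman, \emph{Noncommutative semialgebraic sets and associated lifting problems}, Trans. Amer. Math. Soc. \textbf{364} (2012), 721--744.

\bibitem{Olsen-polynomially-compact}
C.~L. Olsen, \emph{A structure theorem for polynomially compact operators}, Amer. J. Math. \textbf{93} (1971), 686--698.

\bibitem{Olsen-norms}
C.~L. Olsen, \emph{Norms of compact perturbations of operators}, Pacific J. Math. \textbf{68} (1977), 209--228.

\bibitem{Sion}
M.~Sion, \emph{On general minimax theorems}, Pacific J. Math. \textbf{8} (1958), 171--176.

\bibitem{Nagy}
B.~Sz.-Nagy, \emph{On uniformly bounded linear transformations in Hilbert space}, Acta Sci. Math. (Szeged) \textbf{11} (1947), 152--157.

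\end{thebibliography}

\end{document}
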